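\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ngt}{\operatorname{neg}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{The Approximation Threshold of Parameterized\\ Correlation Clustering in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parametric bipartite correlation clustering (PBCC) is a family of objectives, introduced by Veldt, Wirth, and Gleich, that includes bipartite correlation clustering and bicluster deletion. The best approximation factors known for these two problems are $3$ and $4$. For general PBCC, a factor of $5$ is known when the resolution parameters satisfy $\mu_1=\mu_2$ and $\beta\ge 1/2$.

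For every fixed $\eps>0$, we give a deterministic polynomial-time $(2+\eps)$-approximation for PBCC. It applies to all $\mu_1$ and $\mu_2$ and to all $\beta\ge\eps$, and so covers both special cases.

Under the Small Set Expansion Hypothesis, neither the factor nor the restriction on $\beta$ can be improved upon qualitatively. Bicluster deletion is NP-hard to approximate within any constant below $2$, and PBCC is NP-hard to approximate within any constant if $\beta$ may tend to zero.
\end{abstract}

\section{Introduction}

Many datasets record relations between two kinds of objects, such as documents and words, or customers and products. Clustering such data means partitioning a bipartite graph into pieces that resemble bicliques. How closely they should resemble bicliques, and how large they should be, depends on the application.

Veldt, Wirth, and Gleich~\cite{VWG} captured these choices in one objective, PBCC. Its parameter $\beta$ trades missing edges inside clusters against edges between clusters, and its parameters $\mu_1,\mu_2$ penalize large clusters on each side. By rounding the metric linear program (LP), they obtained a $4$-approximation for bicluster deletion, and a $5$-approximation for PBCC with $\mu_1=\mu_2$ and $\beta\ge1/2$. For unweighted bipartite correlation clustering (BCC), Chawla et al.~\cite{CMSY} obtained a factor of $3$ and showed that this equals the integrality gap of the metric LP. Stronger relaxations have since led to much better factors in complete graphs, but we know of no corresponding progress in bipartite graphs.

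This paper determines the best constant achievable for the PBCC family, assuming the Small Set Expansion Hypothesis (SSEH) for the lower bounds. Our contributions are as follows.
\begin{enumerate}
\item We give a $(2+\eps)$-approximation for PBCC for all $\mu_1,\mu_2$ and all $\beta\ge\eps$ (Theorem~\ref{thm:main}). This improves the factor for BCC from $3$, and the factor for bicluster deletion from $4$.
\item We show that under SSEH, bicluster deletion is NP-hard to approximate within $2-\eps$ (Theorem~\ref{thm:hard2}).
\item We show that under SSEH, PBCC has no constant-factor approximation when $\beta$ is unrestricted, unless P${}={}$NP (Theorem~\ref{thm:hardsmall}).
\end{enumerate}

Large bicliques are hard to find, so we cannot expect to list good approximations of the clusters of an optimal solution. We list \emph{fractional} stand-ins for them instead. After preliminaries, Section~\ref{sec:round} shows that stand-ins can be rounded at a loss of a factor $2$, provided that together they use each node at most about once. Section~\ref{sec:cand} constructs a polynomial-size list containing such stand-ins, up to an additive error, when the edges to be paid for form a \emph{thin} set. Section~\ref{sec:main} removes both the thinness assumption and the additive error. The lower bounds are in Section~\ref{sec:hard}.

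\section{Preliminaries}

\subsection{Parametric Bipartite Clustering}

Let $G=(V_1,V_2,E)$ be a bipartite graph, with $V=V_1\cup V_2$ and $n=|V|$. A clustering is a partition of $V$. In PBCC it pays $1-\beta$ for each edge between clusters, $\beta$ for each non-edge of $V_1\times V_2$ inside a cluster, and $\mu_h\ge0$ for each pair of nodes of $V_h$ inside a cluster ($h=1,2$). All parameters are rational. Table~\ref{tab:results} lists the main regimes.

\begin{table}[t]
\centering
\caption{Approximation factors for PBCC. Lower bounds assume SSEH.}
\label{tab:results}
\begin{tabular}{lll}
\toprule
\textbf{Parameters} & \textbf{Previous} & \textbf{This paper}\\
\midrule
$\mu_1=\mu_2=0$, $\beta=1/2$ (BCC) & $3$ \cite{CMSY} & $2+\eps$\\
Bicluster deletion & $4$ \cite{VWG} & $2+\eps$; hard below $2$\\
$\mu_1=\mu_2=0$, $\beta\ge1/2$ & $6-1/\beta$ \cite{VWG} & $2+\eps$\\
$\mu_1=\mu_2$, $\beta\ge1/2$ & $5$ \cite{VWG} & $2+\eps$\\
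$\mu_1=\mu_2=0$, $\eps\le\beta<1/2$ & $5+2\ln\frac{1-\beta}{\beta}$ \cite{JKMM} & $2+\eps$\\
Any $\mu_1,\mu_2$, $\beta\ge\eps$ & $O(\log n)$ \cite{CGW,DEFI} & $2+\eps$\\
Any $\mu_1,\mu_2,\beta$ & $O(\log n)$ \cite{CGW,DEFI} & no constant\\
\bottomrule
\end{tabular}
\end{table}

The case $\beta=1$ is solved by singletons, so we assume $\beta<1$ and divide the objective by $1-\beta$. Edges then have weight $1$. Every other pair $ij$ is \emph{negative}. Its weight $w_{ij}$ is $w=\beta/(1-\beta)$ if $i$ and $j$ are on opposite sides, and $w_h=\mu_h/(1-\beta)$ if both are in $V_h$. We write $\cost(\cC)$ for the scaled objective and $\OPT$ for its minimum.

\emph{Bicluster deletion} asks for the fewest edges whose removal leaves disjoint bicliques. It is the case $\mu_1=\mu_2=0$, $w=3|E|+1$. Indeed, singletons cost $|E|$, so no $3$-approximate solution has a cluster containing a non-edge of $V_1\times V_2$.

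Isolated nodes can be made singletons, so we assume that every degree $d_i$ in $G$ is positive. For $X\subseteq V$, let $\vol(X)=\sum_{i\in X}d_i$, and let $E(X)$ be the set of edges inside $X$. We write $y_+=\max\{y,0\}$, and $\one_S$ for the indicator vector of $S$.

\subsection{Tame Clusterings and Thin Edge Sets}

Until Section~\ref{sec:hard}, fix $\eps\in(0,1/2]$, assume $\beta\ge\eps$, and put $\gamma=1/\lceil 10/\eps\rceil$. Thus $\gamma\le\eps/10$ and $\gamma\le\beta\le w$.

A clustering of $X\subseteq V$ is \emph{tame} if, for every $i\in X$, the cluster of $i$ has at most $d_i/\gamma$ nodes on the side opposite to $i$. Degrees always refer to $G$, so restricting a tame clustering to a subset keeps it tame.

\begin{lemma}\label{lem:tame}
Every optimal clustering is tame.
\end{lemma}
\begin{proof}
Suppose that the cluster of $i$ has $t$ nodes on the opposite side, $m$ of them adjacent to $i$. Making $i$ a singleton increases the cost by at most $m-w(t-m)$. This must be nonnegative, so $t\le m(1+w)/w=m/\beta\le d_i/\gamma$.
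\end{proof}

A set $H\subseteq E(X)$ is \emph{thin} if, for every node $v$ and every $D\ge0$, at most $D/\gamma^2$ nodes $v'$ have the following property: there is a node $u$ with $uv,uv'\in H$ and $d_u\le D$. For a clustering $\cC$ of $X$, let $\cost_H(\cC)$ be the number of edges of $H$ that it cuts, plus the weight of the negative pairs inside its clusters. Edges outside $H$ are free in $\cost_H$.

\section{Rounding Fractional Clusterings}\label{sec:round}

In this section, $X\subseteq V$ and $H\subseteq E(X)$ are arbitrary, and all pairs are pairs in $X$.

\subsection{Thresholds from a Triangle}

Given $p\in[0,1]^X$, draw $(\theta_1,\theta_2)$ uniformly from the triangle $\{\theta\in[0,1]^2:\theta_1+\theta_2\ge1\}$, and set
\[
S(p)=\{i\in X\cap V_1:p_i>\theta_1\}\cup\{j\in X\cap V_2:p_j>\theta_2\}.
\]
This random set takes at most $(n+1)^2$ values. Comparing areas gives
\begin{equation}\label{eq:prob}
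\Pr[i\in S(p)]=p_i^2,\qquad
\Pr[i,j\in S(p)]=
\begin{cases}
(p_i+p_j-1)_+^2 & \text{on opposite sides,}\\
\min\{p_i,p_j\}^2 & \text{on the same side.}
\end{cases}
\end{equation}
The next inequality is the source of the factor $2$. For nonnegative vectors $a,b$, define
\[
M(a)=\max\Big\{\tfrac12,\ \sum_c a_c^2\Big\},\qquad J(a,b)=\sum_c(a_c+b_c-1)_+^2 .
\]

\begin{lemma}\label{lem:key}
If $\sum_c a_c\le1$ and $\sum_c b_c\le 1$, then
\[
\max\{M(a)+M(b)-2J(a,b),\ 1-J(a,b)\}\le 2\,(1-\langle a,b\rangle).
\]
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:key}
M(a)+M(b)+2\langle a,b\rangle\le 2+2J(a,b).
\end{equation}

\textbf{Case 1: $a_c+b_c\ge1$ for some $c$.} We have $M(a)\le a_c^2+(1-a_c)^2$, and likewise for $b$. Also $\langle a,b\rangle\le a_cb_c+(1-a_c)(1-b_c)$. So the left side of~\eqref{eq:key} is at most
\[
(a_c+b_c)^2+(2-a_c-b_c)^2=2+2(a_c+b_c-1)^2\le 2+2J(a,b).
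\]

\textbf{Case 2: $a_c+b_c<1$ for all $c$.} Then $\langle a,b\rangle\le\sum_c a_c(1-a_c)\le1-\sum_c a_c^2$, and $\langle a,b\rangle\le\frac14\sum_c(a_c+b_c)^2\le\frac12$. Hence $\langle a,b\rangle\le1-M(a)$. Likewise $\langle a,b\rangle\le1-M(b)$, and adding the two gives~\eqref{eq:key}.

Inequality~\eqref{eq:key} bounds the first term of the maximum. Since $2\langle a,b\rangle\le M(a)+M(b)$, it also gives $2\langle a,b\rangle\le1+J(a,b)$, which bounds the second.
\end{proof}

\subsection{An LP over Candidate Sets}

Let $\cS$ be a family of subsets of $X$ that includes all singletons. For weights $z_S\ge0$ on $\cS$, put
\[
M_i=\sum_{S\ni i}z_S,\qquad J_{ij}=\sum_{S\ni i,j}z_S,\qquad K_{ij}=M_i+M_j-2J_{ij}.
\]
Thus $K_{ij}$ is the weight of the sets containing exactly one of $i$ and $j$. The following problem is an LP of size polynomial in $n$ and $|\cS|$:
\begin{equation}\label{eq:setlp}
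\begin{array}{ll}
\text{minimize} & F(z)=\displaystyle\sum_{ij\in H}\max\{K_{ij},\,1-J_{ij}\}+2\sum_{ij\text{ negative}}w_{ij}J_{ij}\\[3ex]
\text{subject to} & M_i\ge1/2\ \text{ for all } i\in X,\qquad z\ge0 .
\end{array}
\end{equation}

\begin{lemma}\label{lem:greedy}
Given a feasible $z$, we can find in polynomial time a clustering $\cC$ of $X$ with $\cost_H(\cC)\le F(z)$.
\end{lemma}
\begin{proof}
Give each edge of $H$ and each negative pair a budget $b_{ij}$ equal to its term in $F(z)$. We claim that
\[
b_{ij}(K_{ij}+J_{ij})\ge K_{ij}\ \text{ for } ij\in H,\qquad
b_{ij}(K_{ij}+J_{ij})\ge w_{ij}J_{ij}\ \text{ for negative } ij .
\]
The second inequality holds because $K_{ij}+J_{ij}\ge M_i\ge1/2$. The first is clear if $K_{ij}+J_{ij}\ge1$. Otherwise it follows from $(1-J)(K+J)=K+J(1-K-J)\ge K$.

Let $Y\neq\emptyset$ be the set of nodes not yet clustered. Forming the cluster $S\cap Y$ settles every pair in $Y$ that meets $S$. Let $g(S)$ be the budget of these pairs minus their contribution to $\cost_H$. Summing the claim over the pairs in $Y$ gives $\sum_S z_S\,g(S)\ge0$. Sets disjoint from $Y$ have $g(S)=0$, and some set of positive weight meets $Y$. Hence some $S$ meeting $Y$ has $g(S)\ge0$. Form the cluster $S\cap Y$ and repeat. Each budget is used at most once.
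\end{proof}

We now bound the optimum of~\eqref{eq:setlp}. For $p\in[0,1]^X$, define
\[
\ngt(p)=w\sum_{\substack{ij\text{ negative}\\ \text{opposite sides}}}(p_i+p_j-1)_+\ +\sum_{\substack{ij\text{ negative}\\ \text{same side}}}w_{ij}\,p_ip_j .
\]
Note that $\ngt(\one_S)$ is the negative weight inside $S$.

\begin{lemma}\label{lem:witness}
Let $(p^c)_c$ be finitely many vectors in $[0,1]^X$, and let $r_i=(\sum_c p^c_i-1)_+$. If $\cS$ contains every possible value of every $S(p^c)$, then~\eqref{eq:setlp} has a feasible solution with
\[
F(z)\le 2\sum_{ij\in H}\Big(1-\sum_c p^c_ip^c_j\Big)+2\sum_c\ngt(p^c)+4\sum_{i\in X}d_ir_i .
\]
\end{lemma}
\begin{proof}
Give each set $S$ the weight $\sum_c\Pr[S(p^c)=S]$. Add a further weight $(\frac12-\sum_c(p_i^c)^2)_+$ to each singleton $\{i\}$. By~\eqref{eq:prob}, $z$ is feasible. Since $(p_i+p_j-1)_+^2\le(p_i+p_j-1)_+$ and $\min\{p_i,p_j\}^2\le p_ip_j$, negative pairs contribute at most $2\sum_c\ngt(p^c)$.

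For $ij\in H$, put $a=(p^c_i)_c$ and $b=(p^c_j)_c$. Then $M_i=M(a)$, $M_j=M(b)$, and $J_{ij}=J(a,b)$. The vectors $\bar a=a/(1+r_i)$ and $\bar b=b/(1+r_j)$ satisfy the hypothesis of Lemma~\ref{lem:key}. All entries lie in $[0,1]$, and $\|a-\bar a\|_1=r_i$ and $\|b-\bar b\|_1=r_j$. Therefore
\begin{gather*}
M(a)\le M(\bar a)+2r_i,\qquad M(b)\le M(\bar b)+2r_j,\\
J(a,b)\ge J(\bar a,\bar b),\qquad \langle\bar a,\bar b\rangle\ge\langle a,b\rangle-r_i-r_j .
\end{gather*}
Lemma~\ref{lem:key} now gives $\max\{K_{ij},1-J_{ij}\}\le2(1-\langle a,b\rangle)+4(r_i+r_j)$. Sum this over $H$.
\end{proof}

\section{An Additive Guarantee for Thin Edge Sets}\label{sec:cand}

\begin{theorem}\label{thm:additive}
Fix $\delta\in(0,1)$. Given $X\subseteq V$ and a thin set $H\subseteq E(X)$, we can find in deterministic polynomial time a clustering $\cC$ of $X$ such that
\[
\cost_H(\cC)\le 2(1+\delta)\cost_H(\cC^*)+2\delta\vol(X)
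\]
for every tame clustering $\cC^*$ of $X$.
\end{theorem}

The proof occupies this section and uses the constants
\[
k=\Big\lceil\frac{6}{\gamma\delta}\Big\rceil,\qquad
L=1+\frac{2k^5}{\gamma^3},\qquad
\ell=\Big\lceil\frac{6L}{\gamma\delta}\Big\rceil,\qquad
T=\Big\lceil\frac{36L}{\delta^2}\Big\rceil .
\]
Fix a tame clustering $\cC^*$. For each of its clusters, we construct a stand-in that has a description of constant length. The algorithm does not know $\cC^*$, but it can try every description. Random choices serve only to prove existence.

\subsection{Windows with Bounded Overlap}

Consider the clusters $c\in\cC^*$ for which $A_c=c\cap V_1$ and $B_c=c\cap V_2$ are both nonempty. Let $s_c=|A_c|$ and $t_c=|B_c|$. Independently draw $k$ uniform samples, with replacement, from each $A_c$ and each $B_c$. Define
\begin{align*}
U_c&=\{u\in X\cap V_1:\ \gamma t_c\le d_u\le kt_c,\ \text{ and $uv\in H$ for some sample $v$ of } B_c\},\\
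W_c&=\{v\in X\cap V_2:\ \gamma s_c\le d_v\le ks_c,\ \text{ and $uv\in H$ for some sample $u$ of } A_c\}.
\end{align*}
We call $Z_c=U_c\cup W_c$ the \emph{window} of $c$, and $S_c=c\cap Z_c$ the \emph{trimmed cluster}. We \emph{retain} $c$ if $Z_c$ meets at most $L-1$ other windows. In particular, every node lies in at most $L$ retained windows.

\begin{lemma}\label{lem:window}
For some choice of samples, all but at most $2\vol(X)/(\gamma k)$ of the edges of $H$ that are uncut by $\cC^*$ lie inside a retained trimmed cluster.
\end{lemma}
\begin{proof}
We bound the expected number of edges lost in each of two ways.

\textbf{Trimming.} Suppose that $u\in A_c$ has $h$ edges of $H$ to $B_c$. Tameness gives $\gamma t_c\le d_u$. If $d_u>kt_c$, then removing $u$ loses $h\le t_c<d_u/k$ edges. Otherwise $u$ is removed with probability $(1-h/t_c)^k$, and the expected loss is
\[
h(1-h/t_c)^k\le t_c/k\le d_u/(\gamma k).
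\]
The same holds for nodes of $B_c$. So trimming loses at most $\vol(X)/(\gamma k)$ edges in expectation.

\textbf{Discarding.} Condition on the samples of $c$, and suppose that $u\in U_c\cap U_{c'}$ with $c'\ne c$. Then $u$ is joined in $H$ to a sample $v$ of $B_c$ and to a sample $v'$ of $B_{c'}$. Moreover, $d_u\le kt_c$ and $t_{c'}\ge d_u/k\ge\gamma t_c/k$.

There are at most $k$ choices of $v$. By thinness, each allows at most $kt_c/\gamma^2$ choices of $v'$. A node in a cluster $c'\neq c$ with $t_{c'}\ge\gamma t_c/k$ is sampled with probability at most $k/t_{c'}\le k^2/(\gamma t_c)$. So $U_c$ meets at most $k^4/\gamma^3$ other sets $U_{c'}$ in expectation, and the same bound holds for $W_c$. By Markov's inequality, $c$ is discarded with probability at most $1/k$. This loses at most $|H|/k\le\vol(X)/(\gamma k)$ edges in expectation.
\end{proof}

Fix such a choice of samples. From now on, $c$ ranges over the retained clusters.

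\subsection{A Polytope for Each Cluster}

Fix $c$, and write $A=S_c\cap V_1$, $B=S_c\cap V_2$, $s=|A|$, and $t=|B|$. For $u\in U_c$ and $p\in[0,1]^X$, let $h_u(p)=\sum_{v:\,uv\in H}p_v$.

We linearize the number of uncut edges by sampling, as in Arora, Karger, and Karpinski~\cite{AKK}. Draw $\ell^2$ independent uniform samples from $B$. Let $\hat h_u$ be $t/\ell^2$ times the number of samples joined to $u$ in $H$, with $\hat h_u=0$ if $t=0$. This estimate has mean $h_u(\one_{S_c})$ and standard deviation at most $t/\ell$. We may therefore fix the samples so that
\begin{equation}\label{eq:sample}
\sum_{u\in U_c}|h_u(\one_{S_c})-\hat h_u|\le|U_c|\,t/\ell .
\end{equation}
Let $Q$ consist of $\min\{\ell,s\}$ nodes of $A$ and $\min\{\ell,t\}$ nodes of $B$. Let $\nu$ be the number of non-edges in $A\times B$. Define $P_c$ to be the set of vectors $p\in[0,1]^X$ that vanish outside $Z_c$ and satisfy
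\begin{gather}
\sum_{u\in U_c}p_u=s,\qquad \sum_{v\in W_c}p_v=t,\qquad p_i=1\ \text{ for } i\in Q,\label{eq:P1}\\
\sum_{(u,v)\in (U_c\times W_c)\setminus E}(p_u+p_v-1)_+\le\nu,\label{eq:P2}\\
\sum_{u\in U_c}|h_u(p)-\hat h_u|\le|U_c|\,t/\ell,\qquad
\sum_{u\in U_c}\hat h_up_u=\sum_{u\in A}\hat h_u .\label{eq:P3}
\end{gather}
This polytope contains $\one_{S_c}$. With auxiliary variables, it has a linear description of polynomial size.

The polytope is determined by $O(k+\ell^2)$ nodes and by the integers $s_c$, $t_c$, $s$, $t$, $\nu$, and $\ell^2\sum_{u\in A}\hat h_u$, each at most $\ell^2n^2$. By trying all such descriptions and discarding empty polytopes, we compute in polynomial time a list $\cP$ that includes every $P_c$, whatever $\cC^*$ may be.

\begin{lemma}\label{lem:poly}
Every $p\in P_c$ satisfies
\[
\sum_{uv\in H}p_up_v\ge|H\cap E(S_c)|-\frac{2\vol(Z_c)}{\gamma\ell}
\qquad\text{and}\qquad
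\ngt(p)\le\Big(1+\frac1\ell\Big)\ngt(\one_{S_c}).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:P3} and then~\eqref{eq:sample},
\[
\sum_{uv\in H}p_up_v=\sum_{u\in U_c}p_uh_u(p)
\ge\sum_{u\in A}\hat h_u-\frac{|U_c|t}{\ell}
\ge|H\cap E(S_c)|-\frac{2|U_c|t}{\ell}.
\]
Every $u\in U_c$ has $t\le t_c\le d_u/\gamma$, which gives the first claim.

For the second claim, \eqref{eq:P2} handles pairs on opposite sides. If $s\le\ell$, then~\eqref{eq:P1} forces $p$ to equal $\one_A$ on $V_1$. If $s>\ell$, then the sum of $p_up_{u'}$ over pairs in $V_1$ is at most $s^2/2\le(1+1/\ell)\binom s2$. The side $V_2$ is symmetric.
\end{proof}

\subsection{Resolving Conflicts between Clusters}

Arbitrary points of the polytopes $P_c$ may together use a node more than once. We reduce this excess by a constant number of projected gradient steps. Use the norm $\|p\|^2=\sum_i d_ip_i^2$, and let $\Pi_P$ be the nearest-point projection onto $P$ in this norm. Starting from $p^{c,0}=0$, define
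\[
r^\tau_i=\Big(\sum_c p^{c,\tau}_i-1\Big)_+,\qquad
p^{c,\tau+1}=\Pi_{P_c}\big(p^{c,\tau}-r^\tau/L\big).
\]

\begin{lemma}\label{lem:grad}
For some $\tau\in\{1,\dots,T\}$, we have $\sum_i d_ir_i^\tau\le\sqrt{L/T}\,\vol(X)$.
\end{lemma}
\begin{proof}
Let $\Phi_\tau=\sum_c\|p^{c,\tau}-\one_{S_c}\|^2$. The sets $S_c$ are disjoint, so $\Phi_0\le\vol(X)$. The map $\Pi_{P_c}$ ignores coordinates outside $Z_c$, is nonexpansive, and fixes $\one_{S_c}$. Hence
\[
\Phi_{\tau+1}\le\Phi_\tau
-\frac2L\sum_i d_ir_i^\tau\sum_c\big(p_i^{c,\tau}-\one_{S_c}(i)\big)
+\frac1{L^2}\sum_c\sum_{i\in Z_c}d_i(r_i^\tau)^2 .
\]
Whenever $r_i^\tau>0$, the inner sum in the middle term is at least $r_i^\tau$. Each node is in at most $L$ windows. It follows that $\Phi_{\tau+1}\le\Phi_\tau-\|r^\tau\|^2/L$.

Summing over $\tau$, some $\tau\in\{1,\dots,T\}$ has $\|r^\tau\|^2\le L\vol(X)/T$. The Cauchy--Schwarz inequality finishes the proof.
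\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
The algorithm sets $\cF_0=\{0\}$. It obtains $\cF_{\tau+1}$ from $\cF_\tau$ by adding all vectors
\[
\Pi_P\Big(q_0-\tfrac1L\,(q_1+\dots+q_L-\one_X)_+\Big),
\qquad P\in\cP,\quad q_0,\dots,q_L\in\cF_\tau .
\]
Each projection is a convex quadratic program, which can be solved exactly in polynomial time~\cite{KTK}. As $L$ and $T$ are constants, $\cF_T$ is computed in polynomial time. Let $\cS$ consist of the singletons and all possible values of $S(p)$ for $p\in\cF_T$. The algorithm solves~\eqref{eq:setlp} and rounds the solution by Lemma~\ref{lem:greedy}.

On $Z_c$, the vector $r^\tau$ depends only on the at most $L$ vectors $p^{c',\tau}$ whose windows meet $Z_c$. By induction, $p^{c,\tau}\in\cF_\tau$ for all $c$ and $\tau$. Take $\tau$ from Lemma~\ref{lem:grad}, and apply Lemma~\ref{lem:witness} to the vectors $p^{c,\tau}\in P_c$. Using Lemmas~\ref{lem:window} and~\ref{lem:poly}, together with $\sum_c\vol(Z_c)\le L\vol(X)$, the optimum of~\eqref{eq:setlp} is at most
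\[
2\Big(1+\frac1\ell\Big)\cost_H(\cC^*)
+2\Big(\frac2{\gamma k}+\frac{2L}{\gamma\ell}+2\sqrt{\frac LT}\,\Big)\vol(X).
\]
Each of the three terms in the last parentheses is at most $\delta/3$, and $1/\ell\le\delta$.
\end{proof}

\section{A $(2+\eps)$-Approximation for PBCC}\label{sec:main}

\subsection{A Strengthened Metric Relaxation}

Let $x_{ij}\in[0,1]$ be distances on $V$ satisfying the triangle inequality, with $x_{ii}=0$. For every node $v$ and every $D\in\{1,\dots,n\}$, we also require
\begin{equation}\label{eq:size}
\sum_{v'}\ \max_{\substack{u:\ uv,\,uv'\in E\\ d_u\le D}}(1-x_{uv}-x_{uv'})_+\le\frac D\gamma ,
\end{equation}
where an empty maximum is zero. Call such an $x$ \emph{feasible}. Constraint~\eqref{eq:size} is a family of linear inequalities, and a violated one is found by selecting the maximizers.

Let $x^*$ be the $0/1$ distance vector of an optimal clustering. It is feasible. Indeed, a term of~\eqref{eq:size} is nonzero only if $v'$ is in the cluster of $v$ and that cluster contains a node $u$ on the other side with $d_u\le D$. By Lemma~\ref{lem:tame}, there are at most $D/\gamma$ such nodes $v'$.

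For feasible $x$ and $X\subseteq V$, the set
\begin{equation}\label{eq:H}
H=\{ij\in E(X):x_{ij}<1/2-\gamma\}
\end{equation}
is thin, because each node $v'$ counted in the definition of thinness contributes more than $2\gamma$ to~\eqref{eq:size}.

Put $\kappa_{ij}=x_{ij}$ for edges and $\kappa_{ij}=w_{ij}(1-x_{ij})$ for negative pairs. Let $\val_X(x)$ be the sum of $\kappa_{ij}$ over the pairs in $X$, and let $\val=\val_V$. Then $\val(x^*)=\OPT$.

\subsection{Removing Nearly Perfect Clusters}

The additive error in Theorem~\ref{thm:additive} is harmless if $\val_X(x)$ is at least a constant fraction of $|E(X)|$. Otherwise we can cluster some nodes directly. Set
\[
\eta=\frac{\gamma^4}{48},\qquad \alpha=\frac{2}{1-2\gamma}+\gamma\le 2+6\gamma\le3 .
\]

\begin{lemma}\label{lem:peel}
Let $x$ be feasible, and suppose that $E(X)\ne\emptyset$ and $\val_X(x)\le\eta|E(X)|$. In polynomial time we can find sets $\emptyset\ne S\subseteq R\subseteq X$ with the following property. If $S$ becomes a cluster and the nodes of $R\setminus S$ become singletons, then the pairs in $X$ that meet $R$ cost at most $\alpha$ times the sum of their values $\kappa_{ij}$.
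\end{lemma}

The proof is a ball-growing argument and is given in Appendix~\ref{app:peel}.

\subsection{Rounding or Cutting}

Algorithm~\ref{alg:roc} either rounds a feasible $x$ or finds an inequality that separates $x$ from $x^*$. It uses $\delta=\gamma\eta/4$ and the affine function
\[
\val^H(y)=\sum_{ij\in H}y_{ij}+\sum_{ij\text{ negative in }X}w_{ij}(1-y_{ij}).
\]

\begin{algorithm}[t]
\caption{\textsc{RoundOrCut}}\label{alg:roc}
\begin{algorithmic}
\State \textbf{Input:} A feasible vector $x$.
\State \textbf{Output:} A clustering of $V$, or an inequality violated by $x$.
\State $X\gets V$
\While{$E(X)\neq\emptyset$ and $\val_X(x)\le\eta|E(X)|$}
\State Cluster a set $R$ as in Lemma~\ref{lem:peel}, and set $X\gets X\setminus R$.
\EndWhile
\State Define $H$ by~\eqref{eq:H}, and compute a clustering $\cC$ of $X$ by Theorem~\ref{thm:additive}.
\State Form the inequality $(\ast)$ in the variables $y$: \ $\cost_H(\cC)\le2(1+\delta)\val^H(y)+2\delta\vol(X)$.
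\State If $y=x$ satisfies $(\ast)$, return all clusters formed. Otherwise return $(\ast)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:roc}
Inequality $(\ast)$ always holds for $y=x^*$. Any clustering returned by Algorithm~\ref{alg:roc} costs at most $(2+\eps)\val(x)$.
\end{lemma}
\begin{proof}
The optimal clustering restricted to $X$ is tame, and its $\cost_H$ equals $\val^H(x^*)$. So the first claim is Theorem~\ref{thm:additive}.

For the second claim, evaluate all values at $x$, and let $X$ be the set remaining after the loop. Pairs not contained in $X$ cost at most $\alpha(\val-\val_X)$ by Lemma~\ref{lem:peel}. This cost includes every edge leaving $X$. Since $|E(X)|\le\val_X/\eta$, we obtain
\[
\vol(X)\le2|E(X)|+3(\val-\val_X)\le(2/\eta)\val .
\]
Each edge of $E(X)\setminus H$ has $x_{ij}\ge1/2-\gamma$, so these edges cost at most $\alpha(\val_X-\val^H)$. By $(\ast)$, the remaining pairs cost at most
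\[
2(1+\delta)\val^H+(4\delta/\eta)\val\le\alpha\val^H+\gamma\val .
\]
The total is at most $(\alpha+\gamma)\val\le(2+7\gamma)\val\le(2+\eps)\val$.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $\eps\in(0,1/2]$, there is a deterministic polynomial-time $(2+\eps)$-approximation for PBCC with $\beta\ge\eps$ and arbitrary $\mu_1,\mu_2\ge0$. In particular, BCC and bicluster deletion have $(2+\eps)$-approximations.
\end{theorem}
\begin{proof}
The optimum has the form $m_0+wm_1+w_1m_2+w_2m_3$ for integers $0\le m_i\le n^2$. We try all these values and keep the best clustering found, so we may assume that $\OPT$ is known.

We use the ellipsoid method in the following form~\cite[Section~6.4]{GLS}. Given a strong separation oracle for a rational polyhedron of known facet complexity, it finds a point of the polyhedron or declares it empty, in oracle-polynomial time. The polyhedron need not be full-dimensional.

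Run this method as for the polyhedron $\{x^*\}$, and answer a query $x$ as follows. If $x$ is infeasible or $\val(x)>\OPT$, return a violated constraint. Otherwise run Algorithm~\ref{alg:roc}. Stop if it produces a clustering, and return $(\ast)$ if it does not.

Every returned inequality has polynomial encoding length, is violated by $x$, and is satisfied by $x^*$. If we never stopped, our answers would be valid both for $\{x^*\}$ and for the empty polyhedron, and the method would be wrong about one of them. So we stop after polynomially many queries. By Lemma~\ref{lem:roc}, the resulting clustering costs at most $(2+\eps)\OPT$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

SSEH~\cite{RS} states that for every $\zeta>0$ there is a $\sigma>0$ for which it is NP-hard to distinguish two cases for a regular weighted graph. In the first, some set containing a $\sigma$ fraction of the nodes has edge expansion at most $\zeta$. In the second, every such set has edge expansion at least $1-\zeta$. We use two published consequences of it.

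\subsection{Factor Two for Bicluster Deletion}

Manurangsi~\cite{Man} proved that, under SSEH and for every $\zeta>0$, it is NP-hard to distinguish the following cases for a hypergraph with $m$ hyperedges.
\begin{itemize}
\item \emph{Yes:} there is a bisection $(\Omega_0,\Omega_1)$ of the nodes such that each half contains at least $(1/2-\zeta)m$ hyperedges.
\item \emph{No:} every set of at most half the nodes contains at most $\zeta m$ hyperedges.
\end{itemize}
We apply his reduction to the maximum biclique problem. The additional observation is that the Yes case supplies two disjoint large bicliques.

\begin{theorem}\label{thm:hard2}
Under SSEH, for every $\eps\in(0,1)$, it is NP-hard to approximate bicluster deletion within $2-\eps$. The same holds for PBCC with $\mu_1=\mu_2=0$ and $\beta\ge\beta_0$, for every fixed $\beta_0<1$.
\end{theorem}
\begin{proof}
Take $\zeta=\eps/13$. Let $V_1$ and $V_2$ be copies of the set of hyperedges, and join two hyperedges on opposite sides if they are disjoint. Then $|E|\le m^2$.

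In the Yes case, the hyperedges inside $\Omega_0$ on one side and those inside $\Omega_1$ on the other form a biclique. Exchanging the sides gives a second biclique, disjoint from the first. Together they keep at least $2(1/2-\zeta)^2m^2\ge(1/2-2\zeta)m^2$ edges. So a $(2-\eps)$-approximate solution keeps at least
\[
|E|-(2-\eps)\big(|E|-(\tfrac12-2\zeta)m^2\big)\ge(\eps/2-4\zeta)m^2>2\zeta m^2
\]
edges.

In the No case, consider a biclique with sides $A$ and $B$. The union of the hyperedges in $A$ is disjoint from the union of those in $B$, so one of the unions has at most half the nodes. Thus $\min\{|A|,|B|\}\le\zeta m$, and $|A||B|\le\zeta m(|A|+|B|)$. Summing over clusters, every solution keeps at most $2\zeta m^2$ edges. A $(2-\eps)$-approximation therefore distinguishes the two cases.

For PBCC, choose $w\ge\max\{3|E|+1,\ \beta_0/(1-\beta_0)\}$.
\end{proof}

\subsection{No Constant Factor for Small $\beta$}

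The next statement is due to Raghavendra, Steurer, and Tulsiani~\cite{RST}. We use the form given by Austrin, Pitassi, and Wu~\cite[Section~2.4]{APW}. Under SSEH, there is a constant $c_0>0$ such that, for every positive integer $q$ and all sufficiently small $\zeta>0$, it is NP-hard to distinguish the following cases for a regular graph $\Gamma$ with $N$ nodes and $m$ edges.
\begin{itemize}
\item \emph{Yes:} some partition into $q$ equal parts cuts at most $2\zeta m$ edges.
\item \emph{No:} every set of between $N/10$ and $9N/10$ nodes has at least $c_0\sqrt\zeta\,m$ edges leaving it.
\end{itemize}

\begin{theorem}\label{thm:hardsmall}
Under SSEH, it is NP-hard to approximate PBCC within any constant factor, even when $\mu_1=\mu_2=0$ and $\beta=1/(|V_1|+1)$.
\end{theorem}
\begin{proof}
Take $q=\lceil1/\zeta\rceil$, and assume $N\ge8$. Let $G$ be the incidence graph of $\Gamma$, with the nodes of $\Gamma$ as $V_1$ and its edges as $V_2$. Then $w=1/N$.

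In the Yes case, use the $q$ parts as clusters, and place each element of $V_2$ with one of its endpoints. The cost is at most $2\zeta m+m/q\le3\zeta m$.

In the No case, take any clustering. Suppose first that every cluster has at most $9N/10$ nodes of $V_1$. Then some union of clusters has between $N/10$ and $9N/10$ nodes of $V_1$. Each edge of $\Gamma$ leaving this union costs at least $1$, for a total of at least $c_0\sqrt\zeta\,m$.

Otherwise, one cluster has more than $9N/10$ nodes of $V_1$. By regularity, at least $4m/5$ edges of $\Gamma$ have both endpoints in it. Each such element of $V_2$ costs at least $1$ if it is outside the cluster, and at least $(9N/10-2)/N\ge0.65$ if it is inside. The total is at least $m/2$.

The gap $\min\{c_0\sqrt\zeta,1/2\}/(3\zeta)$ tends to infinity as $\zeta\to0$.
\end{proof}

\section{Related Work}

We review the closest results, and identify the techniques that we have borrowed.

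\textbf{Bipartite Correlation Clustering.} The factor for BCC was lowered from $11$ by Amit~\cite{Amit} to $4$ by Ailon et al.~\cite{AALZ}, and then to $3$ by Chawla et al.~\cite{CMSY}. The objective studied here is that of Veldt, Wirth, and Gleich~\cite{VWG}. They also solved it exactly, by bipartite matching, when $\min\{\mu_1,\mu_2\}\ge1-\beta$. The asymmetric-error model of Jafarov et al.~\cite{JKMM} includes PBCC with $\mu_1=\mu_2=0$.

\textbf{Complete Graphs.} Cohen-Addad, Lee, and Newman~\cite{CLN} broke the factor $2$ for complete unweighted instances, which include PBCC with $\beta=\mu_1=\mu_2=1/2$. Later work introduced preclustering~\cite{CLLN} and the cluster LP~\cite{ClusterLP}, leading to factors below $1.39$~\cite{GS}. Closest in spirit to our result, Cao and Xu~\cite{CX} recently gave a $(2+\eps)$-approximation for constrained correlation clustering. They also showed that cluster deletion is as hard to approximate as vertex cover. In these problems every unconstrained pair has unit weight, so the results do not cover bipartite instances, where pairs on the same side may have weight zero.

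\textbf{Rounding Techniques.} Repeatedly selecting sets according to LP weights goes back to Kleinberg and Tardos~\cite{KT}, and gives a factor $2$ for the cluster LP~\cite{ClusterLP}. Lemma~\ref{lem:greedy} adapts that argument to LP~\eqref{eq:setlp}, using budgets in the manner of van Zuylen and Williamson~\cite{vZW}. The round-or-cut method is due to Carr et al.~\cite{CFLP}, and was used for correlation clustering in~\cite{CLLN}. Lemma~\ref{lem:peel} serves the same purpose as preclustering, and the proof of Lemma~\ref{lem:grad} is the standard analysis of projected gradient descent. The ingredients specific to this paper are the triangle rounding with Lemma~\ref{lem:key}, and the use of thinness to make the stand-ins nearly consistent.

\section{Discussion}

Under SSEH, the approximation threshold of PBCC over $\beta\ge\beta_0$ is exactly $2$ for every fixed $\beta_0\in(0,1)$, and so is the threshold of bicluster deletion. No constant is achievable over all $\beta$.

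Three questions remain open. First, we do not obtain a factor of exactly $2$. The exponent in our running time is exponential in a power of $1/\eps$, so the algorithm is not practical. Second, the lower bounds are conditional on SSEH. Third, the hard instances in Theorem~\ref{thm:hard2} have $\beta$ tending to $1$. For a single fixed value of $\beta$, and in particular for BCC, a factor below $2$ may be possible.

\begin{thebibliography}{99}
\bibitem{AALZ} N. Ailon, N. Avigdor-Elgrabli, E. Liberty, and A. van Zuylen. Improved approximation algorithms for bipartite correlation clustering. \emph{SIAM J. Comput.}, 2012.
\bibitem{Amit} N. Amit. The bicluster graph editing problem. Master's thesis, Tel Aviv University, 2004.
\bibitem{AKK} S. Arora, D. Karger, and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{STOC}, 1995.
\bibitem{APW} P. Austrin, T. Pitassi, and Y. Wu. Inapproximability of treewidth, one-shot pebbling, and related layout problems. \emph{APPROX}, 2012. arXiv:1109.4910.
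\bibitem{ClusterLP} N. Cao, V. Cohen-Addad, E. Lee, S. Li, A. Newman, and L. Vogl. Understanding the cluster LP for correlation clustering. \emph{STOC}, 2024. arXiv:2404.17509.
\bibitem{CX} Y. Cao and Y. Xu. Optimal approximation for constrained correlation clustering via repulsion. arXiv:2611.04784, 2026.
\bibitem{CFLP} R. Carr, L. Fleischer, V. Leung, and C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA}, 2000.
\bibitem{CGW} M. Charikar, V. Guruswami, and A. Wirth. Clustering with qualitative information. \emph{J. Comput. Syst. Sci.}, 2005.
\bibitem{CMSY} S. Chawla, K. Makarychev, T. Schramm, and G. Yaroslavtsev. Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs. \emph{STOC}, 2015.
\bibitem{CLLN} V. Cohen-Addad, E. Lee, S. Li, and A. Newman. Handling correlated rounding error via preclustering: A 1.73-approximation for correlation clustering. \emph{FOCS}, 2023.
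\bibitem{CLN} V. Cohen-Addad, E. Lee, and A. Newman. Correlation clustering with Sherali--Adams. \emph{FOCS}, 2022.
\bibitem{DEFI} E. Demaine, D. Emanuel, A. Fiat, and N. Immorlica. Correlation clustering in general weighted graphs. \emph{Theoret. Comput. Sci.}, 2006.
\bibitem{GS} D. Garc\'ia-Soriano and A. Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829, 2026.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{JKMM} J. Jafarov, S. Kalhan, K. Makarychev, and Y. Makarychev. Correlation clustering with asymmetric classification errors. \emph{ICML}, 2020. arXiv:2108.05696.
\bibitem{KT} J. Kleinberg and \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM}, 2002.
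\bibitem{KTK} M. Kozlov, S. Tarasov, and L. Khachiyan. The polynomial solvability of convex quadratic programming. \emph{USSR Comput. Math. Math. Phys.}, 1980.
\bibitem{Man} P. Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the small set expansion hypothesis. \emph{Algorithms}, 2018. arXiv:1705.03581.
\bibitem{RS} P. Raghavendra and D. Steurer. Graph expansion and the unique games conjecture. \emph{STOC}, 2010.
\bibitem{RST} P. Raghavendra, D. Steurer, and M. Tulsiani. Reductions between expansion problems. \emph{CCC}, 2012. arXiv:1011.2586.
\bibitem{vZW} A. van Zuylen and D. Williamson. Deterministic pivoting algorithms for constrained ranking and clustering problems. \emph{Math. Oper. Res.}, 2009.
\bibitem{VWG} N. Veldt, A. Wirth, and D. Gleich. Parameterized correlation clustering in hypergraphs and bipartite graphs. \emph{KDD}, 2020. arXiv:2002.09460.
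\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:peel}}\label{app:peel}

All nodes and pairs in this proof lie in $X$. Recall that $w\ge\gamma$ and $\eta=\gamma^4/48$.

\textbf{Step 1: choosing a center.} Let $d_i'$ be the degree of $i$ within $X$. Let $\lambda_i$ be the sum of $\kappa_{ij}$ over the nodes $j$ on the side opposite to $i$. Then
\[
\sum_{ab\in E(X)}\Big(x_{ab}+\frac{\lambda_a}{d'_a}+\frac{\lambda_b}{d'_b}\Big)\le3\val_X(x)\le3\eta|E(X)| .
\]
So we can find an edge $ab$ with $x_{ab}\le3\eta$, $\lambda_a\le3\eta d'_a$, and $\lambda_b\le3\eta d'_b$. Put $\rho_i=x_{ai}$. The \emph{core} is the set of nodes with $\rho_i\le\gamma/2$, and the \emph{shell} is the set of nodes with $\gamma<\rho_i<1-\gamma$.

\textbf{Step 2: the shell is small.} Fix a side of the graph, and let $f\in\{a,b\}$ be the endpoint on the other side. Every node $j$ on the fixed side has $|x_{fj}-\rho_j|\le3\eta\le\gamma/4$.

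A neighbor $j$ of $f$ outside the core has $\kappa_{fj}\ge\gamma/4$. There are at most $12\eta d'_f/\gamma\le d'_f/2$ such neighbors, so the core has at least $d'_f/2$ nodes on this side.

A shell node $j$ on this side has $\gamma/2\le x_{fj}\le1-\gamma/2$. Hence $\kappa_{fj}\ge\gamma^2/2$, whether or not $fj$ is an edge. There are at most $6\eta d'_f/\gamma^2=\gamma^2d'_f/8$ such nodes. Thus, on each side, the shell has at most $\gamma^2/4$ times as many nodes as the core.

\textbf{Step 3: rounding.} Let $R=\{i:\rho_i\le1/2\}$ and $S=\{i:\rho_i\le\theta\}$, where $\theta$ is uniform in $[\gamma,1/2]$. Both sets contain $a$. Consider a pair $ij$ that meets $R$, and name its nodes so that $\rho_i\le\rho_j$. Then $i\in R$.
\begin{itemize}
\item \emph{Case 1: $ij$ is negative.} It costs nothing unless $j\in R$. If $j\in R$, then both nodes are in $S$ with probability at most
\[
\frac{1-2\rho_j}{1-2\gamma}\le\frac{1-\rho_i-\rho_j}{1-2\gamma}\le\frac{1-x_{ij}}{1-2\gamma}.
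\]
\item \emph{Case 2: $ij$ is an edge and $\rho_i\le\gamma$.} Then $i\in S$ always, and the edge is cut with probability at most $(\rho_j-\gamma)_+/(1/2-\gamma)\le x_{ij}/(1/2-\gamma)$.
\item \emph{Case 3: $ij$ is an edge and $\rho_j\ge1-\gamma$.} Then $x_{ij}\ge1/2-\gamma$.
\end{itemize}
In each of these cases, the expected cost of the pair is at most $2\kappa_{ij}/(1-2\gamma)$.

Every remaining pair is an edge from a shell node $i\in R$ to another shell node. For such an $i$, and any core node $j$ on the opposite side, we have $\gamma/2\le x_{ij}\le3/4$, and so $\kappa_{ij}\ge\gamma/4$. By Step~2, the number of edges from $i$ to the shell is therefore at most $\gamma\sum_j\kappa_{ij}$, where $j$ ranges over these core nodes. Each shell--core pair is charged in this way at most once, and it meets $R$.

The expected total cost is thus at most $\alpha=2/(1-2\gamma)+\gamma$ times the sum of $\kappa_{ij}$ over the pairs meeting $R$. The set $S$ takes at most $n$ values, and we choose the cheapest. \qed

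\end{document}
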